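\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\hc}{\widehat{c}}

\title{A test for Gaussianity of stationary processes with arbitrary dependence via the empirical characteristic functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $X_1,\ldots,X_n$ is a stretch of a strictly stationary process with values in a separable Hilbert space, such as the real line or a space of functions. We determine against which alternatives the hypothesis $H_0$ that the process is Gaussian can be tested if nothing is known about the dependence. The test statistic $T_n$ compares the empirical characteristic functional of blocks of observations with that of a fitted Gaussian law, and it scales this discrepancy by means of the sample autocovariances. We prove that $\EE T_n\le 24$ for each $n$ and each stationary Gaussian process, ergodic or not. This yields a conservative test with a guaranteed finite-sample level. Without any moment condition, the test is consistent against each weakly mixing non-Gaussian process. It is also consistent against each square-integrable ergodic process that is not the sum of a Gaussian and an almost periodic process, and we show that no test can do without this exception. Under weak dependence, deviations from $H_0$ are detected at the rate $n^{-1/2}$.
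\end{abstract}

\section{Introduction}\label{secintro}
Much of time series analysis rests on second-order properties, and these describe a stationary process completely if it is Gaussian. Tests of this assumption therefore have a long history. Subba Rao and Gabr \cite{SG80} and Hinich \cite{HI82} use the bispectrum, while Epps \cite{EP87} and Moulines and Choukri \cite{MC96} evaluate an empirical characteristic function at finitely many points. Tests of the marginal distribution are studied in \cite{BN05}, \cite{LV04} and \cite{PV17}, and in \cite{BG91} under long memory. For functional time series, G\'orecki et al.\ \cite{GH18} employ skewness and kurtosis. Each of these procedures looks at selected features of the process.

The work closest to ours is that of Nieto-Reyes et al.\ \cite{NCG14}. They project the past of the process onto a random direction and apply the tests of \cite{EP87} and \cite{LV04} to the resulting sequence. In this way, all finite-dimensional distributions are taken into account. However, the autocovariances have to satisfy a summability condition, and the level is attained only in the limit, for each fixed process. The method of surrogate data \cite{TH92} does have an exact level, but only for circularly stationary Gaussian vectors, see \cite{CH97}.

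It is thus natural to ask whether there is a test that keeps its level for \emph{all} stationary Gaussian processes and is nevertheless consistent against general alternatives. To the best of our knowledge, this question has been open even for real-valued processes and mixing alternatives, and related results give reason for doubt. The hypothesis of linearity is essentially untestable \cite{BB96}, and one cannot decide consistently whether two processes have the same law, even if both are Bernoulli \cite{RY10}. For finite alphabets, Ryabko \cite{RY12} ties the existence of tests to the stability of the hypothesis under weak limits and ergodic decomposition. Gaussianity lacks this stability, since a sinusoid with Rayleigh amplitude and uniform phase is Gaussian, whereas its ergodic components are not.

The objective of this paper is to answer the question. We construct a test that has level $\alpha$ for each sample size and each stationary Gaussian process, and that is consistent against each weakly mixing alternative. Among square-integrable ergodic processes, we show that almost periodic summands, like the sinusoid above, are the only obstruction. The starting point is the idea of Henze and Jim\'enez-Gamero \cite{HJ21} to integrate, over all linear functionals, the squared difference between the empirical characteristic functional and its Gaussian fit. The new step is to show that, under $H_0$, this quantity is dominated by an observable measure of dependence, whatever the spectral measure may be.

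Section \ref{seciid} recalls the test of \cite{HJ21} in a form that suits our needs, and Section \ref{secstat} introduces the test statistic. Its almost sure behaviour under alternatives is the subject of Section \ref{secas}. In Section \ref{secnull}, we bound the null distribution uniformly over $H_0$. Section \ref{seclocal} deals with local alternatives, and Section \ref{seclimits} shows that the exception of almost periodic summands is unavoidable. Some remarks close the paper.

We use the following notation. The space $\HH\neq\{0\}$ is a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_\HH$. The symbols $\EE$, $\VV$ and $\PP^Y$ stand for expectation, variance and the law of $Y$. Point masses count as normal distributions, and $0/0=0$. We write $d_2$ for the quadratic Wasserstein distance. Convergence in $d_2$ means weak convergence together with convergence of second moments. Frequencies are points of the circle $(-\pi,\pi]$. The spectral measure $\sigma$ of a real stationary sequence $(Y_t)$ is defined by $\EE[Y_0Y_k]=\int e^{\ii k\lambda}\sigma(\dd\lambda)$, and it is called continuous if it has no atoms.

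\section{The test for independent observations revisited}\label{seciid}
Let $X_1,\ldots,X_n$ be independent and identically distributed (iid) elements of $\HH$, with sample mean $\overline X_n$ and sample covariance operator $\mathcal C_n$. Extending the approach of \cite{EP83} and \cite{BH88}, the test of \cite{HJ21} rejects Gaussianity for large values of
\begin{equation}\label{hj}
\int_\HH\bigg|\frac1n\sum_{t=1}^n e^{\ii\langle f,X_t\rangle}-\exp\Big(\ii\langle f,\overline X_n\rangle-\tfrac12\langle\mathcal C_nf,f\rangle\Big)\bigg|^2Q(\dd f),
\end{equation}
where $Q$ is a probability measure on $\HH$. Critical values come from a parametric bootstrap.

It is useful to replace $f$ with $uf$ in the integrand and to integrate over $u\in\RR$ first. As for energy statistics \cite{SR05}, we take a homogeneous weight, and we put $\|g\|_w^2=\int_\RR|g(u)|^2|u|^{-3}\dd u$. If $\nu$ is a law on $\RR$ with mean $\mu$, variance $v$ and characteristic function $\varphi$, let
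\[
\Delta(\nu)=\int_\RR\Big|\varphi(u)-\exp\big(\ii u\mu-\tfrac12u^2v\big)\Big|^2\frac{\dd u}{|u|^3},\qquad D(\nu)=v\,\Delta(\nu).
\]
For $y\in\RR^m$, the symbols $\Delta(y)$ and $D(y)$ refer to the empirical law of $y_1,\ldots,y_m$, whose mean and variance are denoted by $\overline y$ and $s^2$. The modified version of \eqref{hj} is then the $Q$-average of $\Delta(\langle f,X_1\rangle,\ldots,\langle f,X_n\rangle)$.

Clearly, $\Delta(\nu)=0$ if and only if $\nu$ is normal. Moreover, $\Delta$ is translation invariant and homogeneous of degree two. For $\mu=0$, the modulus in the integrand is at most $\min(u^2v,2)$. It follows that
\begin{equation}\label{delta4}
\Delta(\nu)\le4v
\end{equation}
and, by dominated convergence, that $\Delta$ and $D$ are continuous with respect to $d_2$.

The choice of the weight pays off in the following bound. Let $a\ge0$ be a random variable with finitely many values and mean $v>0$. The substitution $x=u^2$, an integration by parts and Frullani's integral give
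\begin{equation}\label{frullani}
\int_\RR\big(\EE e^{-au^2}-e^{-vu^2}\big)\frac{\dd u}{|u|^3}=\EE\bigg[a\int_0^\infty\frac{e^{-vx}-e^{-ax}}{x}\,\dd x\bigg]=\EE\Big[a\log\frac av\Big]\le\frac{\VV(a)}{v}.
\end{equation}
If $a$ takes the values $a_1$ and $a_2$ with equal probabilities, we obtain
\begin{equation}\label{twogauss}
\big\|e^{-a_1u^2/2}-e^{-a_2u^2/2}\big\|_w^2\le\frac{(a_1-a_2)^2}{a_1+a_2}.
\end{equation}

\section{The setting and the test statistic}\label{secstat}
From now on, $(X_t)_{t\in\mathbb Z}$ is a strictly stationary process in $\HH$. It is Gaussian if $\sum_{j=0}^\ell\langle f_j,X_j\rangle$ has a normal distribution for each $\ell\ge0$ and all $f_0,\ldots,f_\ell\in\HH$. On the basis of $X_1,\ldots,X_n$, we want to test
\[
H_0:\ (X_t)_{t\in\mathbb Z}\text{ is Gaussian}.
\]
Nothing is assumed about the mean or the autocovariances. A test has level $\alpha$ if its rejection probability is at most $\alpha$ for each $n$ and each process that satisfies $H_0$.

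To eliminate the mean, we work with contrasts. Let $\FF_\ell$ be the space of all $f=(f_0,\ldots,f_\ell)\in\HH^{\ell+1}$ with $f_0+\cdots+f_\ell=0$, and let $\FF$ be the disjoint union of $\FF_1,\FF_2,\ldots$. For $f\in\FF_\ell$, put
\[
Y_t^f=\sum_{j=0}^\ell\langle f_j,X_{t+j}\rangle,\qquad y^f=(Y_1^f,\ldots,Y_m^f),\qquad m=n-\ell.
\]
Under $H_0$, the sequence $(Y_t^f)$ is centred, stationary and Gaussian. We fix a Borel probability measure $Q$ on $\FF$ such that
\begin{equation}\label{condQ}
Q(O)>0\quad\text{for each }\ell\ge1\text{ and each non-empty open set }O\subset\FF_\ell.
\end{equation}
A mixture of non-degenerate Gaussian measures on the spaces $\FF_\ell$ will do.

Two difficulties arise if one tries to base a test on $D(y^f)$.

First, the size of $D(y^f)$ under $H_0$ depends on the unknown spectral measure, and it need not even tend to zero. We therefore divide by a measure of dependence. For $y\in\RR^m$ and $|k|<m$, let $\hc(k)=m^{-1}\sum_{t=1}^{m-|k|}y_ty_{t+|k|}$, and put
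\[
U(y)=\frac1m\sum_{|k|<m}\hc(k)^2,\qquad S_0(y)=\frac{D(y)}{U(y)}.
\]
Sums of powers of sample autocovariances over all lags were used for studentization in \cite{LV04}. Writing $\zeta(\lambda)=m^{-1}\sum_{t=1}^my_te^{-\ii\lambda t}$, we have $|\zeta(\lambda)|^2=m^{-1}\sum_k\hc(k)e^{\ii k\lambda}$. Parseval's relation and the Cauchy--Schwarz inequality thus yield
\begin{equation}\label{peak}
U(y)=\frac m{2\pi}\int_{-\pi}^{\pi}|\zeta(\lambda)|^4\dd\lambda,\qquad \frac12\sup_\lambda|\zeta(\lambda)|^4\le U(y)\le\hc(0)\sup_\lambda|\zeta(\lambda)|^2.
\end{equation}

Second, a hidden periodicity keeps $U(y)$ away from zero and may thereby mask a departure from $H_0$. We deal with this by filtering. The normalized Fej\'er kernel $F_p(\lambda)=|p^{-1}\sum_{t=1}^pe^{\ii t\lambda}|^2$ satisfies
\begin{equation}\label{fejer}
\max\Big(0,1-\frac{p^2\lambda^2}{12}\Big)\le F_p(\lambda)\le\min\Big(1,\frac{\pi^2}{p^2\lambda^2}\Big),\qquad|\lambda|\le\pi.
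\end{equation}
Let $p=\lfloor\sqrt m\rfloor$, and let $K$ be a positive integer with $8Kp\le m$. For frequencies $\omega=(\omega_1,\ldots,\omega_K)$, put
\[
h_\omega(\lambda)=\prod_{i=1}^K\big(1-F_p(\lambda-\omega_i)\big)\big(1-F_p(\lambda+\omega_i)\big)=\sum_{|k|<2Kp}\eta_ke^{\ii k\lambda}.
\]
This trigonometric polynomial is even, takes values in $[0,1]$, and vanishes at $\pm\omega_1,\ldots,\pm\omega_K$. Let $H_\omega y$ be the vector with entries $\sum_k\eta_ky_{t+k}$, $2Kp<t\le m-2Kp$. Its length is $m'=m-4Kp\ge m/2$. For $j\ge1$ and $K=2^j$, we define
\[
S_j(y)=\frac K{\hc(0)^2}\,\min_\omega\big\{D(H_\omega y)+U(H_\omega y)\big\},
\]
where $\hc(0)$ belongs to the unfiltered vector $y$. If $8Kp>m$, we put $S_j(y)=0$. Thus $S_j$ is large if there is no way of removing $K$ frequencies such that the rest looks Gaussian and free of periodicities.

The test statistic is
\begin{equation}\label{defT}
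T_n=\int_\FF\ \sum_{j=0}^\infty\frac{S_j(y^f)^{1/7}}{(j+1)(j+2)}\ Q(\dd f),
\end{equation}
where the integrand is zero on $\FF_\ell$ if $\ell\ge n$. The exponent $1/7$ serves to make the expectation under $H_0$ finite. Notice that $T_n$ does not change if each $X_t$ is replaced with $aX_t+b$, where $a\neq0$ is a real number and $b\in\HH$.

\section{The almost sure behaviour of $T_n$}\label{secas}
We need some classical facts from ergodic theory, see, e.g., \cite{CFS82}. Let $(X_t)$ be ergodic, and let $\mathcal K$ be the $\sigma$-field generated by the eigenfunctions of the shift. If $(Y_t)$ is a real square-integrable stationary function of the process, then
\begin{equation}\label{decomp}
Y_t=W_t+A_t,\qquad A_t=\EE[Y_t|\mathcal K]=\sum_ib_ie^{\ii\lambda_it}.
\end{equation}
Here, $(W_t)$ has a continuous spectral measure, the $\lambda_i$ are distinct, and the $b_i$ are orthogonal random variables with non-random moduli and $\sum_i|b_i|^2<\infty$. We call $(W_t)$ the \emph{continuous part} and $(A_t)$ the \emph{almost periodic part}. If $\EE\|X_0\|_\HH^2<\infty$, the continuous part of $(X_t)$ is likewise defined as $X_t-\EE[X_t|\mathcal K]$.

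The process is \emph{weakly mixing} if $\mathcal K$ is trivial. This holds for each mixing process, and for each Gaussian process whose centred linear functionals have continuous spectral measures. If $(V_t)$ is a real stationary function of a weakly mixing process, then $V_0$ and $V_k$ become asymptotically independent along some sequence $k\to\infty$. Finally, an independent pair of a weakly mixing and an ergodic process is ergodic.

We first consider real sequences. Put $r(y)=U(y)/\hc(0)^2$, and notice that $r(y)\le2$.

\begin{proposition}\label{propas}
Let $(Y_t)$ be real, stationary and ergodic, and let $y=(Y_1,\ldots,Y_m)$. The following statements hold almost surely as $m\to\infty$.
\begin{enumerate}
\item[(a)] If $\EE Y_0^2=\infty$, then $r(y)\to0$ and $\liminf D(y)/\hc(0)^2>0$.
\item[(b)] If $\EE Y_0^2<\infty$ and the spectral measure is continuous, then $r(y)\to0$ and $D(y)\to D(\PP^{Y_0})$.
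\item[(c)] If $\EE Y_0^2<\infty$ and $W_0$ in \eqref{decomp} is not normal, there is a constant $c>0$ such that $\liminf S_j(y)\ge c\,2^j$ for each $j\ge1$.
\end{enumerate}
\end{proposition}

\noindent{\sc Proof.} (a) The ergodic theorem gives $\hc(0)\to\infty$. For each $b>0$, we have
\[
\frac1m\sum_{t=1}^m|Y_t|\le b+\bigg(\frac{\hc(0)}m\sum_{t=1}^m{\bf 1}\{|Y_t|>b\}\bigg)^{1/2}.
\]
Letting first $m$ and then $b$ tend to infinity, we see that $m^{-1}\sum_t|Y_t|=o(\hc(0)^{1/2})$. Hence $r(y)\to0$ by \eqref{peak}, and $s^2/\hc(0)\to1$. Moreover, the empirical law of the values $(Y_t-\overline y)/s$ converges weakly to the point mass at zero. By homogeneity and Fatou's lemma, $\liminf\Delta(y)/s^2\ge\|1-e^{-u^2/2}\|_w^2>0$.

(b) The empirical law converges to $\PP^{Y_0}$ in $d_2$, which proves the second assertion. For the first, we may assume $\EE Y_0^2>0$, and we use an argument that goes back to Wiener and Wintner \cite{WW41}. The measure $I_m(\dd\lambda)=m|\zeta(\lambda)|^2\dd\lambda/(2\pi)$ has the Fourier coefficients $\hc(k)$, and so it converges weakly to the spectral measure. Since the limit has no atoms, $\limsup_m\sup_\omega I_m([\omega-\delta,\omega+\delta])$ tends to zero as $\delta\to0$. In view of \eqref{fejer}, it follows that
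\begin{equation}\label{ww}
\sup_\omega\int F_{p_m}(\lambda-\omega)\,I_m(\dd\lambda)\to0\qquad\text{whenever }p_m\to\infty.
\end{equation}
Therefore,
\[
U(y)\le\frac2m\sum_{|k|<m}\Big(1-\frac{|k|}{2m}\Big)\hc(k)^2=4\iint F_{2m}(\lambda-\lambda')\,I_m(\dd\lambda)I_m(\dd\lambda')\to0.
\]

(c) For $\varepsilon>0$, let $\theta(\varepsilon)^2=\sum_i\min(|b_i|^2,\sqrt{2\varepsilon})$. Then $\theta(\varepsilon)\to0$ as $\varepsilon\to0$. Since $D$ is continuous and $D(\PP^{W_0})>0$, we can fix $\varepsilon>0$ such that
\begin{equation}\label{epsilon}
D(\nu)>\varepsilon\qquad\text{whenever }d_2(\nu,\PP^{W_0})\le\theta(\varepsilon)+\varepsilon.
\end{equation}
This choice does not involve $K$. We claim that, for each fixed $K$,
\begin{equation}\label{claim}
\liminf_{m\to\infty}\ \min_\omega\big\{D(H_\omega y)+U(H_\omega y)\big\}\ge\varepsilon.
\end{equation}
Since $\hc(0)\to\EE Y_0^2$, the assertion will follow.

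Write $\|\cdot\|_m$ for the root mean square over the window $2Kp<t\le m-2Kp$. Because $p=o(m)$, ergodic averages over this window have their usual limits. We work on a set of probability one on which this holds for the countably many averages used below, and on which (b) and \eqref{ww} hold for $(W_t)$. Suppose that, along a subsequence, there are frequencies $\omega=\omega(m)$ such that $z=H_\omega y$ satisfies $D(z)+U(z)\le\varepsilon$.

We have $0\le1-h_\omega(\lambda)\le\sum_i\{F_p(\lambda-\omega_i)+F_p(\lambda+\omega_i)\}$. If $I_m$ is formed with $W_1,\ldots,W_m$, Parseval's relation and \eqref{ww} give
\[
\|H_\omega W-W\|_m^2\le\frac m{m'}\int(1-h_\omega)^2\,\dd I_m\to0.
\]
Next, fix $J$ and put $\delta_J^2=\sum_{i>J}|b_i|^2$. The filter multiplies $e^{\ii\lambda_it}$ by $h_\omega(\lambda_i)$, and it does not increase sums of squares. Hence
\begin{equation}\label{zrep}
z_t=W_t+\sum_{i\le J}h_\omega(\lambda_i)b_ie^{\ii\lambda_it}+\rho_t,\qquad\limsup\|\rho\|_m\le\delta_J.
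\end{equation}
For $i\le J$, multiply \eqref{zrep} by $e^{-\ii\lambda_it}$ and average over the window. By \eqref{peak}, the left-hand side has modulus at most $(2\varepsilon)^{1/4}$. The contribution of $W$ vanishes in the limit by (b) and \eqref{peak}, and so does that of the other frequencies. Thus $\limsup|h_\omega(\lambda_i)b_i|\le(2\varepsilon)^{1/4}+\delta_J$. Since $J$ is arbitrary and $0\le h_\omega\le1$, we obtain
\[
\limsup|h_\omega(\lambda_i)b_i|^2\le\min\big(|b_i|^2,\sqrt{2\varepsilon}\big)\qquad\text{for each }i.
\]
The exponentials in \eqref{zrep} are asymptotically orthonormal, so that $\limsup\|z-W\|_m\le\theta(\varepsilon)+\delta_J$ for each $J$. The empirical law of $W$ on the window converges to $\PP^{W_0}$ in $d_2$. Now \eqref{epsilon} gives $D(z)>\varepsilon$ for large $m$. This contradiction proves \eqref{claim}. $\Box$

\begin{theorem}\label{thmas}
Suppose that one of the following conditions holds.
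\begin{enumerate}
\item[(i)] The process $(X_t)$ is weakly mixing and not Gaussian.
\item[(ii)] The process $(X_t)$ is ergodic, $\EE\|X_0\|_\HH^2<\infty$, and the continuous part of $(X_t)$ is not Gaussian.
\end{enumerate}
Then $T_n\to\infty$ almost surely as $n\to\infty$.
\end{theorem}

\noindent{\sc Proof.} By the theorems of Fubini and Fatou, it suffices to find a set $B\subset\FF$ with $Q(B)>0$ such that, for each $f\in B$, the integrand in \eqref{defT} tends to infinity almost surely.

(i) Let $B$ be the set of all $f$ for which $Y_0^f$ is not normal. Weak limits of normal laws are normal, and thus $B$ is open. Suppose that $B$ is empty, and let $V_t=\sum_{j=0}^\ell\langle g_j,X_{t+j}\rangle$ with arbitrary $g_j\in\HH$. Then $V_0-V_k$ is a contrast, and hence normal, for each $k$. By weak mixing, $V_0-V_0'$ is normal, where $V_0'$ is an independent copy of $V_0$. Cram\'er's decomposition theorem shows that $V_0$ is normal, which contradicts (i). So $Q(B)>0$ by \eqref{condQ}.

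For each $f\in\FF$, summation by parts shows that $Y_t^f$ is the first difference of a stationary sequence. Its sample mean thus tends to zero in probability. If $Y_0^f$ is square integrable, it is therefore centred, and its spectral measure is continuous by weak mixing. For $f\in B$, part (a) or part (b) of Proposition \ref{propas} now yields
\begin{equation}\label{wm}
r(y^f)\to0,\qquad\liminf D(y^f)/\hc(0)^2>0,
\end{equation}
and consequently $S_0(y^f)\to\infty$.

(ii) Let $(W_t)$ be the continuous part of $(X_t)$. The continuous part of $(Y_t^f)$ is $\sum_j\langle f_j,W_{t+j}\rangle$. Let $B$ be the open set of all $f$ for which this variable is not normal. Suppose that $B$ is empty, and let $V_t=\sum_{j=0}^\ell\langle g_j,W_{t+j}\rangle$. The contrasts $V_0-k^{-1}(V_1+\cdots+V_k)$ are normal, and they converge to $V_0$ in mean square. So $V_0$ is normal, which contradicts (ii). Hence $Q(B)>0$. For $f\in B$, Proposition \ref{propas}(c) and Fatou's lemma show that the lower limit of the integrand is at least $\sum_{j\ge1}(c2^j)^{1/7}/\{(j+1)(j+2)\}=\infty$. $\Box$

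\begin{remark}
If the continuous part of $(X_t)$ is Gaussian, it is weakly mixing. Each centred square-integrable function of it then has a continuous spectral measure and is orthogonal to all eigenfunctions. Thus, a square-integrable ergodic process that escapes condition (ii) is an \emph{independent} sum of a Gaussian and an almost periodic process.
\end{remark}

\section{A uniform bound for the null distribution of $T_n$}\label{secnull}
The main result of this section is Theorem \ref{thmnull}. Its proof combines an upper bound for the numerators of the $S_j$ with a lower bound for the denominators.

\begin{proposition}\label{propnum}
Let $(Y_t)$ be a real centred stationary Gaussian sequence with autocovariances $c(k)$. Put $y=(Y_1,\ldots,Y_m)$ and
\[
R=\frac1{m^2}\sum_{t,t'=1}^mc(t-t')^2,\qquad\kappa^2=\frac1m\sum_{|k|<m}\big(\EE\,\hc(k)\big)^2.
\]
Then $\EE D(y)\le44R$, $\EE U(y)\le3R$, and $\kappa^2\le R\le4\kappa^2$.
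\end{proposition}

\noindent{\sc Proof.} Let $a_{t,t'}=c(0)-c(t-t')=\frac12\EE(Y_t-Y_{t'})^2$. The average of these $m^2$ numbers is $v=\EE s^2$, and their variance is at most $R$. If $v=0$, then $D(y)=0$ almost surely, so let $v>0$. Write $\varphi_m$ for the empirical characteristic function of the residuals $Y_t-\overline y$. Gaussianity and Jensen's inequality yield
\[
\EE|\varphi_m(u)|^2=\frac1{m^2}\sum_{t,t'}e^{-a_{t,t'}u^2},\qquad\EE\varphi_m(u)=\frac1m\sum_te^{-u^2\VV(Y_t-\overline y)/2}\ge e^{-vu^2/2}.
\]
It follows that $\EE|\varphi_m(u)-e^{-vu^2/2}|^2\le m^{-2}\sum_{t,t'}e^{-a_{t,t'}u^2}-e^{-vu^2}$, and \eqref{frullani} gives
\[
\EE\big\|\varphi_m-e^{-vu^2/2}\big\|_w^2\le R/v.
\]
Let $\Gamma$ be the covariance matrix of $y$, and let $\Pi$ be the centring projection. Then $\VV(s^2)=2m^{-2}{\rm tr}\{(\Pi\Gamma\Pi)^2\}\le2R$. By \eqref{twogauss}, we thus have $\EE\|e^{-s^2u^2/2}-e^{-vu^2/2}\|_w^2\le2R/v$. Minkowski's inequality now shows that $\EE\Delta(y)\le(1+\sqrt2)^2R/v\le6R/v$. On the event $\{s^2>2v\}$, \eqref{delta4} implies $D(y)\le4s^4\le16(s^2-v)^2$. Consequently,
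\[
\EE D(y)\le2v\,\EE\Delta(y)+16\,\VV(s^2)\le44R.
\]

Since $\EE\,\hc(k)=(1-|k|/m)c(k)$, we have $\kappa^2\le R$. The variable $\zeta(\lambda)$ is centred and Gaussian, and so $\EE|\zeta(\lambda)|^4\le3(\EE|\zeta(\lambda)|^2)^2$. Together with \eqref{peak} and Parseval's relation, this gives $\EE U(y)\le3\kappa^2\le3R$.

For the last inequality, put
\[
G(i)=\sum_{|k|<i}(i-|k|)c(k)^2=\frac12\VV\big(Y_1^2+\cdots+Y_i^2\big).
\]
The first expression shows that $G$ is non-decreasing, and the second shows that $G(2i)\le4G(i)$. Let $i=\lceil m/2\rceil$. For $|k|<i$, we have $i-|k|\le m-2|k|\le(m-|k|)^2/m$. Hence $m^2R=G(m)\le4G(i)\le4m^2\kappa^2$. $\Box$

\vspace*{2mm}

The next result is a version of the small ball inequality of Carbery and Wright \cite{CW01}. We give a direct proof, which loses in the exponent but provides a numerical constant.

\begin{proposition}\label{propden}
Let $q$ be a quadratic form in a centred Gaussian vector, with $\EE q=\kappa>0$. If $V\ge0$ is any random variable with $\EE V\le b\kappa^2$, then
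\[
\EE\big(V/q^2\big)^{1/7}\le b^{1/7}\,15^{6/7}.
\]
\end{proposition}

\noindent{\sc Proof.} We may assume $\kappa=1$. Then $q$ is distributed as $\sum_i\gamma_i\xi_i^2$, where the $\xi_i$ are iid standard normal and $\sum_i\gamma_i=1$. Put $x^2=\sum_i\gamma_i^2$. The characteristic function $\chi$ of $q$ satisfies
\[
|\chi(u)|=\prod_i(1+4\gamma_i^2u^2)^{-1/4}\le(2|u|x)^{-1/2}.
\]
If $\xi$ is standard normal, then $\EE|\xi|^{-1/2}=2^{-1/4}\pi^{-1/2}\Gamma(1/4)<1.73$. For $\varepsilon>0$, we therefore have
\[
\PP(|q|\le\varepsilon)\le\sqrt e\;\EE e^{-q^2/(2\varepsilon^2)}=\sqrt e\;\EE\chi(\xi/\varepsilon)\le2.1\sqrt{\varepsilon/x}.
\]
If $\varepsilon\le1/2$, Chebyshev's inequality also gives $\PP(|q|\le\varepsilon)\le8x^2$. The geometric mean of both bounds, with weights $4/5$ and $1/5$, is less than $3\varepsilon^{2/5}$. So $\PP(|q|\le\varepsilon)\le3\varepsilon^{2/5}$, and this is trivially true for $\varepsilon>1/2$ as well. It follows that
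\[
\EE|q|^{-1/3}\le\int_0^\infty\min\big(1,3u^{-6/5}\big)\,\dd u=6\cdot3^{5/6}<15.
\]
By H\"older's inequality, $\EE(V/q^2)^{1/7}\le(\EE V)^{1/7}(\EE|q|^{-1/3})^{6/7}$, and the assertion follows. $\Box$

\begin{theorem}\label{thmnull}
Let $(X_t)$ be any stationary Gaussian process in $\HH$. Then $\EE S_j(y^f)^{1/7}\le24$ for all $j$, $f$ and $n$. In particular, $\EE T_n\le24$ for each $n$.
\end{theorem}

\noindent{\sc Proof.} Fix $f$, write $y=y^f$, and let $c(k)$ and $\sigma$ be the autocovariances and the spectral measure of $(Y_t^f)$. We may assume $c(0)>0$.

For $j=0$, let $\kappa$ be as in Proposition \ref{propnum}, and put $q=(m\kappa)^{-1}\sum_k\hc(k)\,\EE\,\hc(k)$. This is a quadratic form in $y$ with mean $\kappa$. The Cauchy--Schwarz inequality gives $U(y)\ge q^2$, and Proposition \ref{propnum} gives $\EE D(y)\le176\kappa^2$. Thus Proposition \ref{propden} applies with $b=176$.

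Now let $j\ge1$ and $K=2^j$, where $8Kp\le m$. Divide the circle into $m$ arcs of length $2\pi/m$, and call an arc heavy if its $\sigma$-measure exceeds $c(0)/K$. There are fewer than $K$ heavy arcs. Choose $\omega=(\omega_1,\ldots,\omega_K)$ so that it contains their midpoints. Notice that $\omega$ is not random. The vector $H_\omega y$ is a stretch of length $m'$ of a centred stationary Gaussian sequence with spectral measure $\sigma'=h_\omega^2\,\sigma$. On a heavy arc, \eqref{fejer} gives $h_\omega\le p^2\pi^2/(12m^2)\le1/m$. Hence \emph{each} arc has $\sigma'$-measure at most $c(0)/K$.

Fix $\lambda$. We bound $F_{m'}(\lambda-\cdot)$ by one on the arc that contains $\lambda$ and on its two neighbours. The remaining arcs come in pairs at distance at least $2\pi i/m$ from $\lambda$, $i=1,2,\ldots$. On these, $F_{m'}(\lambda-\cdot)\le1/i^2$ by \eqref{fejer}, since $m'\ge m/2$. Because $3+\pi^2/3<7$, the quantity $R$ of Proposition \ref{propnum}, formed for $H_\omega y$, satisfies
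\[
R=\iint F_{m'}(\lambda-\lambda')\,\sigma'(\dd\lambda')\,\sigma'(\dd\lambda)\le\frac{7c(0)^2}K.
\]
It follows that $K\,\EE\{D(H_\omega y)+U(H_\omega y)\}\le329\,c(0)^2$. The minimum in the definition of $S_j$ does not exceed the value at this particular $\omega$. So Proposition \ref{propden} applies with $q=\hc(0)$, $\kappa=c(0)$ and $b=329$.

Since $329^{1/7}15^{6/7}<24$, the first assertion is proved. The second follows from Fubini's theorem, because the weights in \eqref{defT} add up to one. $\Box$

\vspace*{2mm}

For $\alpha\in(0,1)$, consider the test function
\[
\Psi_n={\bf 1}\{T_n\ge24/\alpha\}.
\]
Markov's inequality and Theorems \ref{thmas} and \ref{thmnull} now answer the question posed in Section \ref{secintro}.

\begin{corollary}\label{cormain}
For each stationary Gaussian process and each $n$, we have $\PP(\Psi_n=1)\le\alpha$. Under each of the conditions (i) and (ii) of Theorem \ref{thmas}, almost surely $\Psi_n=1$ for all sufficiently large $n$.
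\end{corollary}

\begin{remark}
The proof of Theorem \ref{thmnull} only uses that each $(Y_t^f)$ is centred, stationary and Gaussian. The level is therefore also kept for Gaussian processes with centred stationary increments, such as a Gaussian random walk or a sampled fractional Brownian motion.
\end{remark}

In contrast to the two-sample problem of \cite{RY10}, one can even make both error probabilities tend to zero. To this end, put $T_n'=\int_\FF\{S_0(y^f)\,r(y^f)^{1/2}\}^{1/14}\,Q(\dd f)$.

\begin{corollary}\label{corboth}
Let $(X_t)$ be weakly mixing. If it is Gaussian, then $\EE T_n'\to0$. Otherwise, $T_n'\to\infty$ almost surely. Thus the level-$\alpha$ test $\Psi_n\,{\bf 1}\{T_n'\ge1\}$ makes the correct decision with probability tending to one, for each weakly mixing process.
\end{corollary}

\noindent{\sc Proof.} In the Gaussian case, Theorem \ref{thmnull} and the Cauchy--Schwarz inequality give $(\EE T_n')^2\le24\int\EE\,r(y^f)^{1/14}\,Q(\dd f)$. This tends to zero by Proposition \ref{propas}(b) and dominated convergence. In the other case, \eqref{wm} shows that $S_0(y^f)\,r(y^f)^{1/2}=D(y^f)\,\hc(0)^{-2}\,r(y^f)^{-1/2}\to\infty$ on a set of positive $Q$-measure, and Fatou's lemma applies. $\Box$

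\section{The behaviour of $T_n$ under local alternatives}\label{seclocal}
We now show that the validity of $\Psi_n$ under arbitrary dependence costs nothing in terms of rates if the dependence happens to be weak. In this section, the law of the process may vary with $n$. Recall that $\Delta$ is a squared distance.

\begin{theorem}\label{thmlocal}
For each $n$, let $(X_t)$ be stationary with strong mixing coefficients $\tau_n(k)$, where $\sup_n\sum_kk^2\tau_n(k)^{1/2}<\infty$. Suppose that there is a set $B\subset\FF$ with $Q(B)>0$ such that, for each $f\in B$, the variance $v_n(f)$ of $Y_0^f$ is finite and positive, and
\[
\sup_n\frac{\EE(Y_0^f)^8}{v_n(f)^4}<\infty,\qquad\frac{n\,\Delta\big(\PP^{Y_0^f}\big)}{v_n(f)}\to\infty.
\]
Then $\PP(\Psi_n=1)\to1$.
\end{theorem}

\noindent{\sc Proof.} Fix $f\in B$, and write $Y_t=Y_t^f$ and $y=y^f$. As in the proof of Theorem \ref{thmas}, $Y_0$ is centred. Since $S_0$ is scale invariant, we may assume $v_n(f)=1$. The constants $C$ below do not depend on $n$.

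By Davydov's inequality \cite{DA68}, two variables that are separated by a mixing coefficient $\tau$ have a covariance of modulus at most $C\tau^{1/2}$ times the product of their $L^a$- and $L^{a'}$-norms, where $1/a+1/a'=1/2$. Hence each cumulant of $(Y_t)$ of order two or four is bounded by $C\tau^{1/2}$, where $\tau$ belongs to the largest gap between the ordered time indices. Up to translation, there are $O(k^2+1)$ quadruples with largest gap $k$. So the autocovariances and the fourth cumulants are absolutely summable, uniformly in $n$, cf.\ Lemma 1 of \cite{AN91}. It follows that $\VV(\overline y)\le C/m$, and that $\VV(\hc(k))\le C/m$ for each $k$. Consequently,
\begin{equation}\label{loc1}
\EE U(y)\le C/m,\qquad\overline y=O_\PP(m^{-1/2}),\qquad s^2-1=O_\PP(m^{-1/2}).
\end{equation}

Let $\varphi$ be the characteristic function of $Y_0$, and put $\psi(u)=e^{-u^2/2}$ and $g_u(x)=e^{\ii ux}-\ii ux\psi(u)$. Then
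\[
\frac1m\sum_{t=1}^me^{\ii uY_t}-e^{\ii u\overline y-u^2s^2/2}=\varphi(u)-\psi(u)+E_1(u)-E_2(u),
\]
where
\begin{align*}
E_1(u)&=\frac1m\sum_{t=1}^m\big\{g_u(Y_t)-\EE g_u(Y_0)\big\},\\
E_2(u)&=e^{\ii u\overline y}\big(e^{-u^2s^2/2}-\psi(u)\big)+\psi(u)\big(e^{\ii u\overline y}-1-\ii u\overline y\big).
\end{align*}
We have $|g_u(x)-1|\le C\min(u^2,1)(1+x^2)$. Davydov's inequality thus gives $\EE|E_1(u)|^2\le C\min(u^4,1)/m$, and so $\EE\|E_1\|_w^2\le C/m$. By \eqref{twogauss}, $\|E_2\|_w\le|s^2-1|+\overline y^2/2$. In view of \eqref{loc1}, we obtain
\[
\Delta(y)^{1/2}\ge\Delta(\PP^{Y_0})^{1/2}-O_\PP(m^{-1/2}),
\]
and therefore $S_0(y)=s^2\Delta(y)/U(y)\to\infty$ in probability.

For each $x>0$, dominated convergence now shows that $Q(\{f\in B:S_0(y^f)\le x\})$ tends to zero in mean. Hence $T_n\ge x^{1/7}Q(B)/4$ with probability tending to one. Since $x$ is arbitrary, the assertion follows. $\Box$

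\begin{remark}
The rate cannot be improved, even for iid real observations. Let these have the density $1+n^{-1/2}g$ with respect to the standard normal law, where $g\ne0$ is bounded, even, and orthogonal to $1$ and $x^2$. Then $n\Delta(\PP^{Y_0^f})$ has a finite positive limit for each $f\neq0$. On the other hand, these alternatives and the standard normal sample are mutually contiguous, and so no test of level $\alpha$ has power tending to one.
\end{remark}

\section{The limits of testability}\label{seclimits}
It remains to ask whether some other test could be consistent against all ergodic alternatives. Fix a unit vector $e\in\HH$ and a frequency $\lambda\in(0,\pi)$ such that $\lambda/\pi$ is irrational. Let $G=(G_t)$ be a centred weakly mixing Gaussian process in $\HH$, and let $\Theta$ be uniform on the circle and independent of $G$. For $a>0$, put
\begin{equation}\label{sinus}
X_t^{G,a}=G_t+a\cos(\lambda t+\Theta)\,e.
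\end{equation}
This process is ergodic, and its continuous part is $G$. By Cram\'er's theorem, it is not Gaussian.

\begin{theorem}\label{thmlimits}
Let $\Phi_n=\Phi_n(X_1,\ldots,X_n)$, $n\ge1$, be any sequence of tests, and let $\alpha<1$.
\begin{enumerate}
\item[(a)] If $\Phi_n$ has level $\alpha$, then for each $G$ there is an $a>0$ such that $\Phi_n$ is not consistent against $X^{G,a}$.
\item[(b)] Suppose only that $\limsup_n\EE\Phi_n\le\alpha$ for each fixed mixing Gaussian process. Then there are $G$ and $a>0$ such that $\Phi_n$ is not consistent against $X^{G,a}$.
\end{enumerate}
\end{theorem}

\noindent{\sc Proof.} Replace $a$ in \eqref{sinus} with an independent random variable that has a Rayleigh distribution with second moment $2\varepsilon$. The sinusoid then becomes a stationary Gaussian sequence with spectral measure $\varepsilon(\delta_\lambda+\delta_{-\lambda})/2$, so that the resulting process satisfies $H_0$. If $\Phi_n$ is consistent against $X^{G,a}$ for each $a>0$, dominated convergence shows that $\EE\Phi_n\to1$ for this Gaussian process. This proves (a).

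For (b), suppose that $\Phi_n$ is consistent against each process \eqref{sinus}. Let $\beta_n(\sigma)$ be the rejection probability for the process $(Z_te)$, where $(Z_t)$ is real, centred and Gaussian with spectral measure $\sigma$. We only consider measures that dominate the uniform law $\sigma_0$ on the circle. Their covariance matrices are positive definite. By Scheff\'e's theorem, $\beta_n$ is thus a continuous function of the autocovariances at the lags $0,\ldots,n-1$.

We construct absolutely continuous measures $\sigma_0\le\sigma_1\le\ldots$ by induction, starting with $\varepsilon_1=1$ and $n_0=0$. Suppose that $\sigma_{i-1}$, $\varepsilon_i$ and $n_{i-1}$ are given. A Gaussian sequence with a spectral density is mixing. By the first paragraph, there is an $n_i>n_{i-1}$ such that
\[
\beta_{n_i}\big(\sigma_{i-1}+\varepsilon_i(\delta_\lambda+\delta_{-\lambda})/2\big)>1-1/i.
\]
Spread the two atoms uniformly over symmetric arcs, which are so short that the resulting measure $\sigma_i$ still satisfies $\beta_{n_i}(\sigma_i)>1-1/i$. Then choose $\varepsilon_{i+1}\in(0,\varepsilon_i/2]$ so small that this inequality persists if any symmetric measure of mass at most $2\varepsilon_{i+1}$ is added to $\sigma_i$.

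The limit $\sigma$ of the $\sigma_i$ is finite and absolutely continuous, and $\sigma-\sigma_i$ has mass at most $2\varepsilon_{i+1}$. Hence $\beta_{n_i}(\sigma)\to1$, although $\sigma$ belongs to a mixing Gaussian process. This contradicts the assumption in (b). $\Box$

\vspace*{2mm}

Upon combining Corollary \ref{cormain} and Theorem \ref{thmlimits}(a), we obtain the following characterization.

\begin{corollary}
Let $\mathcal W$ be a set of laws of continuous parts. Let $\mathcal A$ be the class of all non-Gaussian square-integrable ergodic processes whose continuous part has a law in $\mathcal W$. A test of level $\alpha\in(0,1)$ that is consistent against each member of $\mathcal A$ exists if and only if $\mathcal W$ contains no Gaussian law. In that case, $\Psi_n$ is such a test.
\end{corollary}

\section{Concluding remarks}\label{secconcl}
We have shown that the Gaussianity of a stationary process can be tested with a guaranteed level and without any knowledge of the dependence, and we have identified almost periodic summands as the only obstruction among square-integrable ergodic processes.

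These results concern what is possible in principle. The critical value $24/\alpha$ rests on crude inequalities and is far too conservative for routine use, and we do not report on simulations. Corollary \ref{cormain} and Theorem \ref{thmlocal} remain true with the smallest valid critical value, and it would be useful to approximate that value numerically. The minimum over $\omega$ is costly to compute. It is only needed for alternatives with hidden periodicities, since part (i) of Theorem \ref{thmas}, Corollary \ref{corboth} and Theorem \ref{thmlocal} rely on the term $j=0$ alone. We leave open whether a test can have level $\alpha$ throughout $H_0$ and be asymptotically exact under short memory. It would also be of interest to treat stationary random fields, and the wider hypothesis that the process is an unknown monotone transformation of a Gaussian one.

\end{document}
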